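# Uniqueness Of Energy-Momentum Conservation In Covariant Theories Of Gravity

Claude

*Autonomous unpublished manuscript*

Abstract

Local conservation laws are classified for a collisionless gas of massive particles and photons coupled to any covariant field equation for the metric, of any order, in four or more dimensions. Provided a massive species is present everywhere, the gravitational field equations can enter a conservation law only through the current of a transport vector field. What remains is a Casimir of the gas. In a closed cosmology the total of every local conserved current, covariant or not, is a Casimir plus a deformation invariant, and none of these totals weighs particles by their energy.

**Is There Any Other Energy in General Relativity?**

Gibbs [1] applied Noether's theorem to the Einstein-Hilbert action and found a conserved current for every transport vector field $k^\mu$,

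$$J^\mu=k_\nu\left(T^{\mu\nu}-\tfrac1{8\pi G}G^{\mu\nu}\right)+\nabla_\nu U^{\mu\nu},\tag{1}$$

where $U$ is Komar's superpotential [2]. Its total over a closed universe is zero. This was his account of the red-shifted background radiation: whatever the photons lose is made up by the gravitational term.

The answer invites a second question. *Could some other current give a closed universe an energy which is conserved and is not zero?* It might contain high derivatives of the metric, depend on co-ordinates, be non-linear in the matter, or belong to a modified theory of gravity. Exhibiting (1) rules out none of these.

Currents of the type (1) are known for every covariant Lagrangian [3]. Much less is known about whether they are the only ones. Anderson and Torre [4] classified the generalised symmetries of the vacuum Einstein equations in four dimensions, and listed matter couplings as an open problem. Torre [5] deduced that a closed vacuum universe has only topological local charges. Barnich, Brandt and Henneaux [6] determined the conserved forms of lower degree for general Lagrangians, but left the list of currents undetermined because it depends on the action.

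For a collisionless gas the Casimirs are well known to be conserved [7, 8], but I know of no proof that the list is complete. Kruglikov and Matveev [9] showed that a generic geodesic flow has no non-trivial polynomial first integrals. That is not enough here, since our integrals need not be polynomial and may depend on the gas. A complete list has recently been given for the incompressible Euler equations [10].

I will show that the answer to the question is no, for every covariant metric theory. The use of multipliers is standard [11], and descent on the highest derivative is the strategy of [4]. The new ingredient is that the gas can absorb any small change in the Taylor series of the metric. This makes the form of the gravitational equations irrelevant.

**Energy and the Collisionless Gas**

Space-time is $I\times\Sigma$, connected and of dimension $n\ge4$, with co-ordinates $x=(t,y)$ and space-like surfaces of constant $t$. The metric has signature $(-+\dots+)$, lapse $N$, shift $\beta^i$ and spatial part $\gamma_{ij}$.

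There are finitely many species $A$ with masses $m_A\ge0$, and $m_1>0$. Each has a smooth distribution function $f_A(x,p_i)$ of compact support in $p$, with $p=0$ excluded for massless particles. For each species put

$$\varepsilon=\sqrt{m^2+\gamma^{ij}p_ip_j},\qquad H=N\varepsilon-\beta^ip_i,\qquad v^\mu=p^\mu/p^0=(1,u^i).$$

The velocities $u^i=\partial H/\partial p_i$ of a massive species fill an open ellipsoid, and those of a massless species lie on its boundary. The field equations are

$$Xf_A\equiv\partial_tf_A+\{f_A,H\}=0,\qquad \Delta^{\mu\nu}\equiv\sqrt{-g}\,E^{\mu\nu}-\mathcal T^{\mu\nu}=0,\qquad \mathcal T^{\mu\nu}=\sum_A\int p^0v^\mu v^\nu f_A\,dp .\tag{2}$$

Here $E^{\mu\nu}$ is any symmetric, identically divergence-free tensor built smoothly from the metric and finitely many of its derivatives. It need not come from a Lagrangian.

The Vlasov equation $Xf_A=0$ is always imposed and is used to eliminate time derivatives of $f_A$. Total derivatives $D_\mu$ are understood in this sense, and $X$ and the Poisson bracket act as total derivatives. For every metric we then have

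$$\nabla_\mu\Delta^{\mu\nu}=0,\qquad X(k_\mu p^\mu)=p^0v^\mu v^\nu\nabla_\mu k_\nu .\tag{3}$$

The density $-k_\nu\Delta^{\mu\nu}$ is the current (1) without its superpotential.

A *moment* is an integral $\int\Phi\,dp$. The integrand is a smooth function of $x$, $p$, a finite jet of $g$ at $x$, and a finite jet of one $f_A$ at $(x,p)$, and it vanishes when the last jet vanishes. A *local function* is a smooth function of $x$, a finite jet of $g$ and finitely many moments. A *local current* is a vector density $\mathcal J^\mu$ whose components are local functions. Covariance is not assumed, so pseudo-tensors and background metrics are included.

A *formal solution* is a Taylor series of the fields about a point $x_0$ which satisfies (2). Its coefficients are functions of $p$ with a common compact support. It is *admissible* if, at $x_0$, all $f_A\ge0$ and $f_1\not\equiv0$. A true solution is admissible if this holds at every point. A current is *conserved* if $D_\mu\mathcal J^\mu=0$ at $x_0$ for every admissible formal solution. This is the usual definition [4, 11], except that it is only demanded of non-negative distributions.

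Let $\mathcal K$ be the convex cone of stress densities of non-negative, non-zero $f_1$. Let $\mathcal G$ be the set of metric jets with $\sqrt{-g}E\in\mathcal K$. I take $\mathcal G$ to be connected; otherwise each component is treated separately. It is connected for Einstein's equations with any cosmological constant, because the Einstein tensor is an affine function of the second derivatives which takes all values.

Besides (1) there are the Casimir currents. An *invariant* $C[f]$ of a massive species is a smooth function of the value of $f$. An invariant of a massless species is a function of $p$ and a finite jet of $f\ge0$, smooth where $f>0$, whose linearisation $C'$ satisfies

$$C'[f]\,\{f,\eta\}=\{C[f],\eta\}\tag{4}$$

for every $\eta(y,p)$ homogeneous of degree one in $p$. These $\eta$ generate the contact transformations of the space of light rays [12]. Any function of $f$ and $p_i\,\partial f/\partial p_i$ is an example. If a smooth invariant $K$ vanishes at $f=0$, then $XK=0$, and the Casimir current $\int K v^\mu dp$ is conserved on every metric.

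The result to be derived is the converse.

*For every conserved local current there is an invariant $C_A$ of each species such that every linearised solution about an admissible solution satisfies*

$$\delta\mathcal J^0=\sum_A\int C_A[f_A]\,\delta f_A\,dp+\partial_ib^i ,\tag{5}$$

*with $b^i$ linear and of finite order in the variation. If $\Sigma$ is closed then, along every smooth family of admissible solutions,*

$$\int_\Sigma\mathcal J^0dy=\sum_A\iint K_A\,dp\,dy+\text{constant},\qquad K_A=\int_0^1C_A[\lambda f_A]\,f_A\,d\lambda .\tag{6}$$

**Formal Solutions**

Five preliminary facts are needed. A *variation* will mean an arbitrary $\delta g$ together with a solution $\delta f$ of the linearised Vlasov equations. It is a linearised solution if also $\delta\Delta=0$. It is *stress-free* if $\delta g=0$ and $\delta\mathcal T=0$ to all orders.

*Fact 1. Let $\Xi$ be a linear space of covectors of dimension at least two. Suppose a symmetric polynomial $h_{\mu\nu}(\xi)$ on $\Xi$ satisfies $h_{\mu\nu}v^\mu v^\nu=0$ whenever $v\cdot\xi=0$, with $u$ ranging over an open set. Then $h_{\mu\nu}=\xi_\mu Y_\nu+\xi_\nu Y_\mu$ with $Y$ polynomial.*

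The quadratic form $v\cdot\xi$ in $(v,\xi)$ has rank at least four, so it is irreducible. By homogeneity in $v$, the polynomial $h(v,v)$ vanishes on an open piece of its real zero set containing regular points. Hence $v\cdot\xi$ divides $h(v,v)$, and the quotient is linear in $v$.

*Fact 2. Let $W$ be a ball of momenta of species 1. For any formal metric there is a linear map $\mathcal R$ which takes each series with $\nabla_\mu\Theta^{\mu\nu}=0$ to a formal Vlasov solution, supported in $W$, whose stress density is $\Theta$. The $r$-jet of $\mathcal R\Theta$ depends only on the $r$-jet of $\Theta$ and, smoothly, on a finite jet of $g$.*

Put $x_0=0$. Initial data $\varphi(y,p)$ which are homogeneous polynomials of degree $r$ in $y$ produce a stress density with leading term

$$\int p^0v^\mu v^\nu\varphi(y-ut,p)\,dp ,\tag{7}$$

where $p^0$ and $u$ are evaluated at $x_0$. This lies in the space $\mathcal P_r$ of homogeneous symmetric polynomial tensors of degree $r$ with $\partial_\mu\Theta^{\mu\nu}=0$.

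Every linear functional on tensors of degree $r$ has the form $h_{\mu\nu}(\partial)$. If it annihilates (7) for all $\varphi$ supported in $W$, then Fact 1 applies to $h$, and it annihilates all of $\mathcal P_r$. So (7) maps these data onto $\mathcal P_r$.

Choose a space $\mathcal A_r$ of such data which is mapped isomorphically onto $\mathcal P_r$. The image of the adjoint map, multiplied by a fixed bump function in $W$, will do, and it depends smoothly on $g(x_0)$. The leading term of a conserved series lies in some $\mathcal P_r$. We can therefore reproduce $\Theta$ one order at a time by elements of the $\mathcal A_r$, and this defines $\mathcal R$. We extend it to all series by projecting onto $\mathcal P_r$ at each order.

The case $r=0$ shows that $\mathcal K$ is open, and so $\mathcal G$ is open. The stress of any other species lies in the closure of $\mathcal K$. Thus the metric of every admissible solution lies in $\mathcal G$.

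*Fact 3. Every formal metric in $\mathcal G$ belongs to an admissible solution containing species 1 alone. We may also require $f_1$ to vanish near finitely many given momenta, and we may insert any finite jet of one $f_A$, with positive value, at one further momentum. Locally the solution can be chosen to depend smoothly on these data.*

Start with $f_1\ge0$ having the right stress at $x_0$. Cut out small neighbourhoods of the given momenta and insert the prescribed jet with a narrow cut-off. The error $\Delta(x_0)$ is as small as we please. Now add $\mathcal R\Delta$, with $W$ in the region where $f_1$ is positive.

*Fact 4. Let $F$ be a smooth function of $x$, finitely many moments, and finite jets of the fields at fixed momenta. If $F$ vanishes on all admissible solutions, then so do $D_\mu F$ and the variation of $F$ along any linearised solution.*

Both statements concern a displacement $(\delta x_0,\delta g,\delta f)$ which preserves $\Delta=0$, and all its derivatives, to first order. For $D_\mu F$ the displacement is a shift of the base point.

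Choose $W$ with $f_1>0$ on its closure, and suppose first that $\delta f\ge0$ at $x_0$ outside $W$. Displace by a small $\epsilon>0$ and add $\mathcal R\Delta$, which is $O(\epsilon^2)$ in each coefficient. The result is admissible, so $\delta F=0$.

For a general displacement, take non-negative bump functions which dominate $|\delta f_A|$ at $x_0$, and correct them in $W$ to make them stress-free. This variation, and its sum with the given displacement, are both of the first kind. The claim follows by linearity. The same proof works among solutions and variations for which $f_1$ vanishes near given momenta.

Identities on admissible solutions may therefore be differentiated freely.

*Fact 5. If a linear functional $\Pi$ of finite order vanishes on linearised solutions, then $\Pi[\delta g,\delta f]=-\Pi[0,\mathcal R\,\delta\Delta]$. If $\Pi[\delta f]$ vanishes on stress-free variations, then $\Pi[\delta f]=\Pi[\mathcal R\,\delta\mathcal T]$.*

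Indeed $\delta\Delta$ is conserved on a solution, so $(\delta g,\delta f+\mathcal R\,\delta\Delta)$ is a linearised solution. The second statement is the case $\delta g=0$.

**The Multipliers of a Current**

By Facts 4 and 5, the variation of $D_\mu\mathcal J^\mu$ is a differential operator applied to $\delta\Delta$, with local functions as coefficients. Patch these operators with a partition of unity on space-time and integrate by parts. On every admissible solution and for every variation we get

$$D_\mu j^\mu=-\Lambda_{\mu\nu}\,\delta\Delta^{\mu\nu}.\tag{8}$$

Here $\Lambda$ is symmetric and local, and $j^\mu-\delta\mathcal J^\mu$ is linear in $\delta\Delta$ and its derivatives. Further integration by parts in $y$ and $p$ gives

$$j^0=\sum_A\int\chi_A\,\delta f_A\,dp+(\text{terms in }\delta g)+(\text{spatial divergence}).$$

Put $\delta g=0$ in (8). Up to a spatial divergence the left side is $\sum\int(X\chi_A)\,\delta f_A\,dp$. Since the initial values of $\delta f_A$ are arbitrary,

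$$X\chi_A=p^0\Lambda_{\mu\nu}v^\mu v^\nu .\tag{9}$$

The main task is to show that all solutions of (9) which arise in this way have the form

$$\Lambda_{\mu\nu}=\nabla_{(\mu}k_{\nu)},\qquad \chi_A=k_\mu p^\mu+C_A[f_A],\tag{10}$$

with $k$ local. The terms in $k$ are exactly the multipliers of the current (1). By (3), they can be subtracted from any solution of (9).

Each $\chi_A$ is a finite sum of local functions multiplied by smooth functions of $x$, $p$, and the jets of $g$ and of $f_A$ at $(x,p)$. At fixed $g$ its variation is therefore

$$\delta\chi_A=P_A\,\delta f_A+p^0S[\delta f],\qquad S[\delta f]=\sum_B\int s(p,p',\partial_y)\,p'^0\,\delta f_B(p')\,dp' .\tag{11}$$

The *diagonal part* $P_A$ is a differential operator in $y$ and $p$. The *integral part* $S$ comes from varying the moments, and its kernel is smooth in $p$ and $p'$.

The operator $P_A$ is formally self-adjoint. The terms in $\delta\Delta$ contribute nothing to it, because $\mathcal T$ is linear in $f$. Each moment $M=\int\Phi\,dp$ contributes the linearised Euler-Lagrange expression of $(\partial\mathcal J^0/\partial M)\,\Phi$ with the first factor held fixed, and such an operator is self-adjoint.

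**Division along a Line of Velocities**

At leading order, $X$ multiplies a symbol by $a_u=\xi_0+u^i\xi_i$. We must be able to divide by this factor.

Let $L$ be a line in velocity space. The forms $a_u$ with $u\in L$ span a two-dimensional *pencil*. Their common zero set $\Xi$ has dimension $n-2$. Consider a module $\mathcal N$ over the polynomials in $\xi$, graded in non-negative degrees, with the following property.

$(*)$ If $a,a'$ are independent forms of the pencil and $a\sigma=a'\tau$, then $\sigma\in a'\mathcal N$.

*Fact 6. Under $(*)$, multiplication by $a_u$ is injective. If $\sigma(u)$ has a fixed degree and $a_u\sigma(u)$ is at most quadratic in $u$ on an interval of $L$, then $\sigma(u)$ is affine there.*

A homogeneous element divisible by infinitely many non-proportional forms of the pencil is zero, because $(*)$ lets us extract the factors one after another until the degree is exhausted. Taking $\tau=0$ in $(*)$ gives the first claim.

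For the second, write $a_u=a+\lambda b$ and use square brackets for divided differences in $\lambda$. The third divided difference of $a_u\sigma$ vanishes, that is,

$$(a+\lambda b)\,\sigma[\lambda,\lambda_1,\lambda_2,\lambda_3]+b\,\sigma[\lambda_1,\lambda_2,\lambda_3]=0 .$$

By $(*)$, $\sigma[\lambda_1,\lambda_2,\lambda_3]$ is divisible by $a+\lambda b$ for infinitely many $\lambda$. So it is zero.

The ring of polynomials itself satisfies $(*)$. We also need a module for the gas. Take functions $\sigma(p',\xi_i)$, polynomial in $\xi_i$, on those momenta of all species whose velocity $u'$ is not on $L$. Let $\xi_0$ act as $-u'^i\xi_i$. Factor out the *stress symbols* $h_{\mu\nu}(\xi)v'^\mu v'^\nu$, where $h$ is a polynomial independent of $p'$.

To check $(*)$, suppose $a\sigma-a'\tau=h(v',v')$. For $\xi\in\Xi$, the right side vanishes whenever $v'\cdot\xi=0$. Since $n-2\ge2$, Fact 1 gives

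$$h_{\mu\nu}=\xi_\mu Y_\nu+\xi_\nu Y_\mu+a\,h^{(1)}_{\mu\nu}-a'h^{(2)}_{\mu\nu}.$$

The terms in $Y$ contribute zero, so

$$a\left(\sigma-h^{(1)}(v',v')\right)=a'\left(\tau-h^{(2)}(v',v')\right).$$

Because $u'\notin L$, the forms $a$ and $a'$ act as independent linear forms in $\xi_i$. Hence $a'$ divides the first bracket, as required. This is the step which needs $n\ge4$.

**Removing the Moments**

Consider (11) for species 1 and make two normalisations.

1. Replace $S[\delta f]$ by $S[\delta f-\mathcal R\,\delta\mathcal T]$. This changes nothing on stress-free variations, and the new $S$ vanishes on every $\mathcal A_r$.
2. Subtract a term $v^\mu\kappa_\mu[\delta f]$ so that $\int\rho(p)\,v^\mu S\,dp=0$, where $\rho$ is a fixed bump function.

I claim that $S$ now vanishes on admissible solutions. Suppose its terms of order greater than $l$ in $\partial_y$ vanish, and let $s_l(p,p',\xi)$ be its symbol of order $l$.

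For a stress-free variation, (9) and (3) show that $X(P_1\delta f_1+p^0S)/p^0$ is quadratic in $u$. Take its third divided difference at four velocities on a line $L$. This functional vanishes on stress-free variations, so by Fact 5 it has a smooth kernel. Its diagonal part, which is supported at the four momenta, must therefore be zero.

What remains has order at most $l+1$. The time derivative of $\delta f(p')$ contributes $-u'\cdot\partial_y$, so the leading symbol is the third divided difference of $(u-u')^i\xi_i\,s_l$. Apply Fact 5 to initial data homogeneous of degree $l+1$. The functional then depends only on the leading stress (7), which means that this symbol is a stress symbol.

Thus $a_us_l$ is quadratic along $L$ in the module of the gas. By Fact 6, each second divided difference of $s_l$ along $L$ is a stress symbol. This holds for $u'\notin L$, and by continuity for all $p'$. A stress symbol which annihilates $\mathcal A_l$ annihilates $\mathcal P_l$, and so is zero. Therefore $s_l$ is affine in $u$ on every line, and the second normalisation makes it zero.

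Descent on $l$ proves the claim. For stress-free variations we have

$$\delta\chi_1=P_1\delta f_1+p^\mu\kappa_\mu[\delta f].\tag{12}$$

Now fix a momentum $p_*$ and restrict attention to solutions in which $f_1$ vanishes near $p_*$. Subtract the unique local term $k_\mu p^\mu$ which makes $\chi_1$ and its first $p$-derivatives vanish at $p_*$. This removes the last term of (12).

The admissible solutions with a given metric form a convex set, and their differences are stress-free. Integrating (12) along a straight segment shows that $\chi_1(p)$ is determined by the metric and a finite jet of $f_1$ at $p$:

$$\chi_1=C(x,\,jg,\,p,\,jf_1(x,p)).\tag{13}$$

By Fact 3, $C$ is smooth and of finite order for all metric jets in $\mathcal G$ and all jets with $f_1>0$ at $p\ne p_*$. The same is true of its value $C_0(x,jg,p)$ at the zero jet, for all $p$.

**The Transport Vector**

Use solutions in which $f_1$ vanishes near a given momentum as well as near $p_*$. Equation (9) then shows that the third $u$-derivatives of $XC_0/p^0$ vanish at that momentum, so this function is quadratic in $u$.

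Extend $C_0$ from the mass shell to a function $Z$ of the future time-like vector $V$, homogeneous of degree one. Then

$$V^\mu D_\mu Z-\Gamma^\mu{}_{\nu\lambda}V^\nu V^\lambda\frac{\partial Z}{\partial V^\mu}\quad\text{is a quadratic form in }V\tag{14}$$

for every metric jet in the open set $\mathcal G$. We work locally in this set.

Suppose $Z$ has order $l\ge1$ in the metric, with leading symbol $\sigma(V,\xi)$. Differentiating (14) with respect to the metric derivatives of order $l+1$ shows that $(V\cdot\xi)\sigma$ is quadratic in $V$. By Fact 6, $\sigma$ is linear in $V$. It vanishes to first order at $p_*$, so it is zero. Hence $Z=Z(x,g,V)$.

Write $Z^{\mu\nu}=\partial Z/\partial g_{\mu\nu}$ and $Z^\mu=g^{\mu\nu}\partial Z/\partial V^\nu$. Since $g_{\mu\nu,\lambda}=\Gamma_{\mu\nu\lambda}+\Gamma_{\nu\mu\lambda}$, the terms of (14) containing the connection are

$$\Gamma_{\mu\nu\lambda}V^\lambda\left(2Z^{\mu\nu}-Z^\mu V^\nu\right).$$

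Vary $\Gamma_{\mu\nu\lambda}$ in the direction $\zeta_\mu\xi_\nu\xi_\lambda$. Fact 6 shows that the bracket is linear in $V$. Its antisymmetric part then shows that every Lorentz generator takes $Z$ to a linear function.

The quadratic Casimir operator of the Lorentz algebra acts on linear functions as a non-zero scalar. We can therefore subtract a linear function from $Z$ so that this operator annihilates the remainder. Applying a generator to the remainder gives a linear function which is also annihilated, and which is therefore zero. So the remainder is Lorentz invariant:

$$Z=k'_\mu V^\mu+c\,|V|,$$

where $k'$ and $c$ are functions of $x$ and $g$. By (14), $|V|\,V^\mu D_\mu c$ is a polynomial in $V$. This forces $D_\mu c=0$, and $c$ is constant.

Subtract $k'_\mu p^\mu$ as well. Near $p_*$ the multiplier $\chi_1$ is now constant, so (9) gives $\Lambda_{\mu\nu}v^\mu v^\nu=0$ for an open set of velocities. Thus the remaining $\Lambda$ is zero. The original $\Lambda$ was $\nabla_{(\mu}k_{\nu)}$, where $k$ is the sum of the two subtractions, and the remaining $\chi_1$ satisfies $X\chi_1=0$.

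**The Casimirs**

Now let $C$ be any function of the form (13), for any species, with $XC=0$. Written out, the equation is

$$\frac{\partial C}{\partial t}+\sum_{r,\alpha}\frac{\partial C}{\partial(\partial_t^r\partial_y^\alpha g)}\,\partial_t^{r+1}\partial_y^\alpha g+\mathcal L(H)=0,\qquad \mathcal L(\eta)=\{C[f],\eta\}-C'[f]\{f,\eta\}.$$

The Hamiltonian contains no derivatives of $g$. For the largest $r\ge0$ that occurs in $C$, the derivative $\partial_t^{r+1}\partial_y^\alpha g$ therefore appears only once, and its coefficient must vanish. By descent, $C$ does not depend on the metric at all.

We are left with $\partial C/\partial t+\mathcal L(H)=0$ for an open set of metric jets, where $\mathcal L$ is linear and independent of the metric. Differentiate once with respect to the lapse, and any number of times with respect to constant shifts of $\gamma^{ij}$. This gives

$$\mathcal L\big(a(y)\,\varepsilon\,Q(p_ip_j/\varepsilon^2)\big)=0$$

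for every function $a$ and every polynomial $Q$.

For a massive species, $p\mapsto(p_ip_j/\varepsilon^2)$ is an immersion at $p\ne0$. These Hamiltonians then span all finite jets at such a point. For a massless species the same map is an immersion of the sphere of directions, and they span all jets of functions homogeneous of degree one. In either case $\mathcal L(H)=0$, so $C$ is independent of $t$.

In the massless case we have arrived at (4). Taking $\eta=p_i$ shows that there is no explicit dependence on $y$.

In the massive case $\mathcal L(\eta)=0$ for every $\eta$. Take a point with $p\ne0$ and $df\ne0$, and a function $\varphi$ which vanishes there. Solve $\{f,\eta\}=\varphi$ with $\eta=0$ on a hypersurface through the point, transverse to the Hamiltonian flow of $f$. Then $d\eta=0$ at the point, and $\mathcal L(\eta)=0$ becomes $C'[f]\varphi=0$. So $C$ contains no derivatives of $f$, and by continuity this holds everywhere. The equation $\mathcal L(\eta)=0$ then says that $C$ has no explicit dependence on $y$ or $p$. It is a function of $f$ alone.

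Apply this to species 1. We obtain $\chi_1=k_\mu p^\mu+C_1(f_1)$ where $f_1>0$. The formula extends to $f_1=0$ by adding a small bump to the distribution and taking the limit. The same family shows that $C_1$ is smooth up to zero.

The decomposition is unique. Outside the support of $f_1$ the second term is constant, and a non-zero constant is not linear in $p^\mu$ on the mass shell. Hence $k$ and $C_1$ do not depend on $p_*$ or on the chart. As $\mathcal G$ is connected, there is a single function $C_1$. The vector $k$ is a local function on all admissible solutions, since it can be recovered by averaging $\chi_1-C_1(f_1)$ over $p$.

For any other species, $\chi_A-k_\mu p^\mu$ is annihilated by $X$. Normalise the integral part of its variation to vanish on the $\mathcal A_r$, as before. The argument which led to (12) now gives $a_us_l=0$ in the module of the gas, for any line through $u$. By Fact 6, $s_l$ is a stress symbol, and so it is zero.

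Convexity then puts $\chi_A-k_\mu p^\mu$ in the form (13), and we have just shown that such a function is an invariant $C_A$. This completes the proof of (10). The linearisation of $C_A$ is the self-adjoint operator $P_A$.

**Energy in a Closed Cosmology**

On an admissible solution, (3), (8) and (10) show that $j^\mu+k_\nu\,\delta\Delta^{\mu\nu}$ is conserved for every variation, whether or not it satisfies the linearised gravitational equations. After integration by parts in $y$, its time component is

$$\sum_A\int C_A[f_A]\,\delta f_A\,dp+\sum_{r=0}^{q}B_r^{\mu\nu}\,\partial_t^r\delta g_{\mu\nu}+\partial_ib^i .$$

Take a variation of compact spatial support, integrate over $\Sigma$ and differentiate with respect to $t$. Since $XC_A=0$, the first term gives $-\sum\iint C_A\{f_A,\delta H\}$, which contains no time derivative of $\delta g$. The only term containing $\partial_t^{q+1}\delta g$ has coefficient $B_q$, so $B_q=0$. By descent all the $B_r$ vanish. For a linearised solution $\delta\Delta=0$ and $j^\mu=\delta\mathcal J^\mu$, which proves (5).

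It remains to integrate (5). For $0\le\lambda\le1$, the distribution $\lambda f_A$ of a massless species is part of an admissible formal solution. To see this, interpolate between the given solution and one with the same metric and species 1 alone. Thus $C_A[\lambda f_A]$ and its linearisation are defined and smooth. For a massive species this is immediate. On a closed $\Sigma$, self-adjointness gives

$$\delta\iint K_A=\iint\int_0^1\frac{d}{d\lambda}\big(\lambda\,C_A[\lambda f_A]\big)\,d\lambda\;\delta f_A=\iint C_A[f_A]\,\delta f_A .$$

The divergence in (5) integrates to zero, and (6) follows.

We can now return to the background radiation. Suppose a few particles of species $A$ are added to an otherwise empty region of phase space, and the metric responds as the field equations require. By (5), the total of any conserved local current changes by $C_A[0]$ for each particle. This number is a constant. For photons that follows from (4), because the flows of the $\eta$ act transitively on phase space.

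A gamma ray and a microwave photon therefore carry exactly the same amount of every conserved local charge of a closed universe. The only term in (10) which distinguishes them is $k_\mu p^\mu$, and it is cancelled by the gravitational field just as it is in (1).

**Other Matter**

The conclusion (10) survives the addition of fields $\psi$ such as perfect fluids and scalar fields. Suppose their equations express $\partial_t^r\psi$ in terms of $x$, a finite jet of $g$, and derivatives of $\psi$ of total order at most $r$ with fewer than $r$ time derivatives. Suppose also that these equations conserve a stress tensor built locally from $g$ and $\psi$.

Include that stress in $\Delta$, and let local functions and $\mathcal G$ depend on the jets of $\psi$. The derivation as far as (13) is unchanged, with $(g,\psi)$ in place of $g$. It is enough to show that the normalised $C_0$, and any $C$ with $XC=0$, are independent of $\psi$.

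Let $\mathsf M(\xi)$ be the transposed principal symbol of the equations for $\psi$. Its determinant is not identically zero. The symbol $\sigma(u)$ of the highest derivatives of $\psi$ in $C_0/p^0$ or in $C$ lies in the module of polynomial vectors modulo the image of $\mathsf M$. In the first case $a_u\sigma$ is quadratic in $u$, and in the second it is zero.

Property $(*)$ holds whenever $\det\mathsf M$ does not vanish identically on $\Xi$. For if $a\sigma-a'\tau=\mathsf M\omega$, then $\omega$ vanishes on $\Xi$, so $\omega=a\omega_1-a'\omega_2$. It follows that $a'$ divides $\sigma-\mathsf M\omega_1$.

Only finitely many $a_u$ divide $\det\mathsf M$, and through every other $u$ almost every line has the required property. Fact 6 and continuity now give $\sigma=0$, using the normalisation at $p_*$ in the first case. Descent removes $\psi$ altogether.

The new fields may have charges of their own, such as baryon number. The gravitational field equations still enter a conservation law only through a transport vector.

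**Conclusions**

The current (1) is the only way in which a metric field equation can take part in a local conservation law when a massive collisionless gas is present. The zero total energy of a closed universe is therefore not a peculiarity of the Einstein-Hilbert action or of Komar's superpotential. Equation (6) accounts for every local alternative, and shows that all it can add is a Casimir and a constant.

I have not computed that constant, which is unchanged by any smooth deformation of the solution and includes the topological charges found in [5]. The argument needs massive particles at every point, so it does not contain the vacuum theorem of [4]. It does not cover collisions, gauge fields, moments which mix several species inside one integral, or non-local quantities.
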